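\documentclass[a4paper,onecolumn,11pt,unpublished]{quantumarticle}
\pdfoutput=1
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage[numbers,sort&compress]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\tp}{\mathsf{T}}
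\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Cl}{\mathcal{C}}

\begin{document}

\title{The most robust bound entangled three-qubit states of rank four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Four is the smallest rank of a three-qubit state that is entangled and has positive partial transposes (PPT). Qian and Zhang computed the white-noise thresholds of the three-parameter family of such states that comes from unextendible product bases (UPBs). They asked which rank-four state is the most robust, whether a state with nonzero Lorentz invariant can tolerate a noise weight above $1-1/\sqrt2$, and what the thresholds are under local noise. We answer the three questions. Every PPT state of rank four becomes fully separable at noise weight $1-1/\sqrt3$, and up to local unitaries exactly one state needs this much noise. It is the state that Ohst, Yu, G\"uhne and Nguyen found by numerical search. For nonzero Lorentz invariant the supremum of the thresholds is $1-1/\sqrt2$ and is not attained. The same constant is sharp for three-qubit Toeplitz states of any rank. Under local depolarising noise all these states become fully separable once the product of the three visibilities reaches $1/\sqrt3$ or $1/\sqrt2$, respectively, and these constants are also sharp. Finally, a single inequality decides full separability in a five-parameter family, and it gives the exact threshold of every three-qubit UPB state under any combination of white and local depolarising noise. All proofs are analytic.
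\end{abstract}

\maketitle

\section{Introduction}

An entangled state that is positive under partial transposition (PPT) is bound entangled \cite{Horodecki1998}. The simplest multipartite examples have three qubits and rank four. They include the states built from unextendible product bases (UPBs) \cite{Bennett1999} and the Bell-nonlocal state of V\'ertesi and Brunner \cite{VertesiBrunner2012}. Garberg, Irgens and Myrheim \cite{GIM2013} divided them into type~I, where a quadratic Lorentz invariant is nonzero, and type~II, where it vanishes. We measure the strength of their entanglement by the white-noise threshold
\[
\lambda^*(\rho)=\min\bigl\{\lambda\ge0:\ (1-\lambda)\rho+\lambda I/8\text{ is fully separable}\bigr\}.
\]

Qian and Zhang \cite{QZ} showed that invertible local operators turn every state of type~I into a Toeplitz state, which for three qubits means a state with no factor $Z$ in its Pauli expansion. They also determined $\lambda^*$ for all UPB states, with maximum $3-2\sqrt2$. That computation rests on a symmetry which a general rank-four state lacks. Moreover, $\lambda^*$ changes under invertible local operators, so normal forms alone do not bound it. The first two open problems of \cite[Sec.~6]{QZ} raise the following questions.

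\emph{Which state is the most robust?} The largest threshold listed in \cite{QZ} is $1-1/\sqrt2$, for a state of type~II. A more robust state of rank four appears in earlier numerical work of Ohst, Yu, G\"uhne and Nguyen \cite{Ohst2024}, whose search gives no guarantee of global optimality. We prove that their state is the unique optimum in rank four.

\emph{How robust is type I?} A local search in \cite{QZ} reached $\lambda^*\approx0.2635$, and it was left open whether type~I can exceed $1-1/\sqrt2$. We prove that it comes arbitrarily close to this value and never reaches it.

\emph{What about local noise?} We give the exact thresholds of all UPB states under local depolarising noise, together with sharp bounds for all states of rank four.

\subsection{Main results}

For a unit vector $a\in\R^3$ with nonnegative entries put
\begin{equation}\label{eq:omega}
\omega_a=\tfrac18\bigl(I+a_1\,XXX+a_2\,YYY+a_3\,ZZZ\bigr).
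\end{equation}
Let $\omega^{(2)}$ and $\omega^{(3)}$ be the states with $a=(1,1,0)/\sqrt2$ and $a=(1,1,1)/\sqrt3$. Two states are called equivalent if they are related by invertible local operators and normalisation.

\begin{thmA}[White noise]
\leavevmode
\begin{enumerate}
\item[(i)] Every three-qubit PPT state $\rho$ of rank at most four satisfies $\lambda^*(\rho)\le1-1/\sqrt3$. Equality holds if and only if $\rho$ is a local unitary image of $\omega^{(3)}$.
\item[(ii)] Every three-qubit state $\rho$, of any rank, that is equivalent to a Toeplitz state satisfies $\lambda^*(\rho)\le1-1/\sqrt2$. Equality holds if and only if $\rho$ is a local unitary image of $\omega^{(2)}$.
\item[(iii)] The supremum of $\lambda^*$ over the states of type~I is $1-1/\sqrt2$, and it is not attained.
\end{enumerate}
\end{thmA}

Parts (i) and (ii) are Theorem~\ref{thm:white}, and part (iii) is Corollary~\ref{cor:typeI}. In dual form, (ii) gives the exact gap between nonnegative trigonometric polynomials of degree one in each of three variables and sums of squares (Corollary~\ref{cor:sos}).

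Let $D_\eta(A)=\eta A+(1-\eta)\tr(A)I/2$ be the depolarising map of a qubit with visibility $\eta$.

\begin{thmB}[Local noise]
Let $\eta_1,\eta_2,\eta_3\in[0,1]$. The state $(D_{\eta_1}\otimes D_{\eta_2}\otimes D_{\eta_3})\rho$ is fully separable for all $\rho$ as in Theorem~A(i) if and only if $\eta_1\eta_2\eta_3\le1/\sqrt3$. It is fully separable for all $\rho$ as in Theorem~A(ii) if and only if $\eta_1\eta_2\eta_3\le1/\sqrt2$.
\end{thmB}

This is Theorem~\ref{thm:local}. In particular, it suffices to depolarise one qubit.

\begin{thmC}[An exact criterion]
For $p\in\R^5$ with $|p|\le1$, the state
\begin{equation}\label{eq:five}
\varrho(p)=\tfrac18\bigl(I+p_1\,YYI+p_2\,XIY+p_3\,IXX+p_4\,XYX+p_5\,YXY\bigr)
\end{equation}
is fully separable if and only if
\begin{equation}\label{eq:crit}
|p|^2+2\,|p_4p_5-p_1p_2p_3|\le1 .
\end{equation}
\end{thmC}

Up to local unitaries this family contains all UPB states and their images under white and local depolarising noise. Corollary~\ref{cor:upb} gives the resulting thresholds and contains \cite[Thm.~B]{QZ} as far as separability is concerned. Table~\ref{tab:compare} compares the results with earlier ones.

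\begin{table}[t]
\centering
\small
\begin{tabular}{lll}
\toprule
quantity & earlier work & this paper\\
\midrule
largest $\lambda^*$, rank four & numerical candidate, $1-\lambda^*\approx0.57$ \cite{Ohst2024} & $1-1/\sqrt3$\\
largest $\lambda^*$, Toeplitz states & at least $1-1/\sqrt2$ \cite{QZ} & $1-1/\sqrt2$\\
supremum of $\lambda^*$, type I & example with $\lambda^*\approx0.2635$ \cite{QZ} & $1-1/\sqrt2$, not attained\\
exact UPB thresholds & white noise \cite{QZ} & white and local noise\\
\bottomrule
\end{tabular}
\caption{Noise thresholds of three-qubit PPT states.}
\label{tab:compare}
\end{table}

\subsection{Related work}

The structure of rank-four states was studied in \cite{GIM2013,ChenDjokovic2013,ChengChen2026,QZ}, and we use the classification in the form given in \cite{QZ}. Exact separability criteria are known for three-qubit GHZ-diagonal states \cite{Guhne2011,HanKye2017}. Ohst et al.\ \cite[Sec.~3.2]{Ohst2024} searched among the states that are separable across every bipartition. Their search converges to a mixture of four Bell states correlated with four qubit states that form a regular tetrahedron. By the computation in Lemma~\ref{lem:omega}, this is $\omega^{(3)}$ up to local unitaries. Thus neither optimal state in Theorem~A is new. What is new are the upper bounds and the uniqueness.

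Section~\ref{sec:local} uses qubit maps that rescale the Bloch axes by factors $\xi_k$ with $\sum_k\xi_k^2\le1$. The same condition describes the unital channels whose tensor square destroys all two-qubit entanglement \cite{Filippov2012}. La Piana and M\"uller-Hermes \cite{LaPiana2025} developed its Lorentz-invariant theory, and the quadratic form in our proof of Proposition~\ref{prop:typeII} is suggested by their work. Theorem~C is a short consequence of the symmetry reduction and two lemmas of \cite{QZ}, which were applied there along the white-noise segments of UPB states.

Section~\ref{sec:setup} fixes the notation and recalls the classification. Section~\ref{sec:local} proves Theorem~B. Section~\ref{sec:white} combines it with a variational argument to prove Theorem~A(i) and (ii). Section~\ref{sec:upb} proves Theorem~C and Theorem~A(iii), and Section~\ref{sec:discussion} lists open problems.

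\section{States, witnesses and normal forms}\label{sec:setup}

\subsection{Definitions}

From now on separable means fully separable, and PPT refers to all bipartitions. Both words are also applied to unnormalised positive operators. A witness is a Hermitian operator with nonnegative expectation in every product state; positive operators are allowed. Positive maps on single qubits preserve separable operators and witnesses. For two qubits, every PPT state is separable, and every witness is the sum of a positive operator and the partial transpose of a positive operator \cite{Stormer1963,Horodecki1996}.

The three-qubit witnesses with $\tr W=8$ form a compact set, and every nonzero witness is a positive multiple of one of them. By duality, the random robustness \cite{VidalTarrach1999,Brandao2005} of an entangled state is
\begin{equation}\label{eq:dual}
\frac{\lambda^*(\rho)}{1-\lambda^*(\rho)}=\max\bigl\{-\tr(W\rho):\ W\text{ a witness},\ \tr W=8\bigr\}.
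\end{equation}

Let $(\sigma_0,\sigma_1,\sigma_2,\sigma_3)=(I,X,Y,Z)$. We expand with respect to one qubit, by default the first:
\[
\rho=\frac12\sum_{\mu=0}^3\sigma_\mu\otimes\rho_\mu,\qquad W=\sum_{\mu=0}^3\sigma_\mu\otimes W_\mu .
\]
The two-qubit operators $\rho_\mu$ are the \emph{slices} of $\rho$ at this qubit. The \emph{pairing matrix} $M=M(W,\rho)$ is the real $4\times4$ matrix
\[
M_{\mu\nu}=\tr(W_\mu\rho_\nu),\qquad\text{so that}\qquad\tr M=\tr(W\rho).
\]

In the basis $(\sigma_\mu)$ the positive operators of a qubit form the Lorentz cone
\[
L=\{x\in\R^4:\ x_0\ge0,\ x^\tp Jx\ge0\},\qquad J=\diag(1,-1,-1,-1).
\]
We identify maps of a qubit with real $4\times4$ matrices. The maps $A\mapsto VAV^*$ with $V\in\SL(2,\C)$, which we call filters, are the proper orthochronous Lorentz transformations. For maps $g,g'$ on the chosen qubit,
\begin{equation}\label{eq:cov}
M(gW,g'\rho)=g\,M(W,\rho)\,g'^{\tp}.
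\end{equation}
The map $D_\eta=\diag(1,\eta,\eta,\eta)$ is positive for $|\eta|\le1$, and $D_{-1}(A)=YA^\tp Y$. The map $\diag(1,1,1,0)$ is positive too. Hence deleting all Pauli strings that contain $Z$ preserves witnesses and separability.

Let $W$ be a witness, $\rho$ a PPT state and $x,y\in L$. Then $\sum_\mu x_\mu W_\mu$ is a two-qubit witness, and $\sum_\nu y_\nu\rho_\nu$ is PPT and hence separable. So $x^\tp My\ge0$, that is,
\begin{equation}\label{eq:pos}
M^\tp L\subseteq L .
\end{equation}

\subsection{Known structure}

The Lorentz invariant of \cite{GIM2013,QZ} can be written as $Q(\rho)=\tr[\rho\,D_{-1}^{\otimes3}(\rho)]$. The two types refer to PPT entangled states of rank four, with $Q\ne0$ for type~I and $Q=0$ for type~II.

\begin{proposition}\label{prop:known}
The following statements hold for three qubits.
\begin{enumerate}
\item[(a)] PPT states of rank at most three are separable \cite{ChenDjokovic2013}.
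\item[(b)] Toeplitz states are PPT, and every state of type~I is equivalent to a Toeplitz state \cite[Thms.~4 and~11]{QZ}.
\item[(c)] Every state of type~II is equivalent to $\frac18\sum_{i=1}^4(I+n_i\cdot\vec\sigma)\otimes B_i$, where the $B_i$ are the Bell projectors and the $n_i\in\R^3$ are unit vectors with sum zero \cite[Prop.~17]{QZ}.
\item[(d)] A state whose slice $\rho_3$ vanishes has the form $\sum_l\frac12(I+x_{l,1}X+x_{l,2}Y)\otimes U_l$ with unit vectors $x_l\in\R^2$ and $U_l\ge0$ \cite{GurvitsBarnum2002}, \cite[Lemma~6]{QZ}.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem:omega}
Each $\omega_a$ is a PPT state of rank four. For $\tau\ge0$ the operator $\tau\omega_a+(1-\tau)I/8$ is separable if and only if $\tau(a_1+a_2+a_3)\le1$. Every state of type~II is equivalent to some $\omega_a$.
\end{lemma}

\begin{proof}
The three strings in \eqref{eq:omega} anticommute, so $4\omega_a$ is a projector of rank four. A partial transposition at most changes the sign of $a_2$, so $\omega_a$ is PPT. The operators $I+\sigma_k^{\otimes3}$ are separable, which proves that the condition on $\tau$ is sufficient. It is necessary because $I-XXX-YYY-ZZZ$ is a witness: Bloch vectors $x,y,z$ satisfy $\sum_kx_ky_kz_k\le1$.

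In Proposition~\ref{prop:known}(c) write $B_i=\frac14(I+\sum_k\eps_{ik}\sigma_k\otimes\sigma_k)$, where $(\eps_{i1},\eps_{i2},\eps_{i3})$ runs over the sign vectors with product $-1$. The vectors $(1)_i$ and $(\eps_{ik})_i$, $k=1,2,3$, form an orthogonal basis of $\R^4$. Since $\sum_in_i=0$, we can write $n_i=\sum_k\eps_{ik}t_k$ with $t_k\in\R^3$, and the state becomes
\[
\tfrac18\Bigl(I+\sum_k(t_k\cdot\vec\sigma)\otimes\sigma_k\otimes\sigma_k\Bigr).
\]
The four equations $|n_i|=1$ say that the $t_k$ are mutually orthogonal and $\sum_k|t_k|^2=1$. A rotation of the first qubit therefore gives \eqref{eq:omega} with a real unit vector $a$. Pauli operators on the first qubit change any two signs of $a$. The rotation $(X,Y,Z)\mapsto(-Y,-X,-Z)$ of all three qubits replaces $a$ by $-(a_2,a_1,a_3)$. So the entries can be made nonnegative.
\end{proof}

\subsection{Planar states}

The variational argument needs a compact set that contains the Toeplitz states and is invariant under filters.

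\begin{definition}
A three-qubit PPT state is \emph{planar} if its four slices are linearly dependent at each of the three qubits. Let $\Cl_2$ be the set of planar states and $\Cl_3$ the set of PPT states of rank at most four.
\end{definition}

Both sets are compact, closed under equivalence and invariant under permutations of the qubits. By Proposition~\ref{prop:known}(b), $\Cl_2$ contains all states equivalent to Toeplitz states, and hence all states of type~I.

Conversely, let $\rho$ be planar and entangled, and choose a qubit. Since $\rho_0\ne0$, a rotation brings the linear relation between the slices to the form
\begin{equation}\label{eq:height}
\rho_3=h\rho_0 ,
\end{equation}
and $h$ is then the expectation of $Z$ on this qubit. If $|h|=1$, then $\rho$ is the product of a pure qubit state and a two-qubit PPT state, and so it is separable. Hence $|h|<1$. Let $g_h$ be the boost that fixes $x_1,x_2$ and maps $(x_0,x_3)$ to $(x_0-hx_3,\,x_3-hx_0)/\sqrt{1-h^2}$. Then
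\begin{equation}\label{eq:flat}
\rho^\circ=g_h\rho\quad\text{has the slices}\quad\bigl(\sqrt{1-h^2}\,\rho_0,\ \rho_1,\ \rho_2,\ 0\bigr).
\end{equation}
Doing this at all three qubits shows that an entangled planar state is equivalent to a Toeplitz state.

\section{Sharp thresholds for local noise}\label{sec:local}

\subsection{Planar states}

The proof of the next result uses the classical fact that all rectangles circumscribed about an ellipse have their vertices on one circle.

\begin{proposition}\label{prop:planar}
Let $\rho$ be planar with $\rho_3=0$, and let $W$ be a witness. Then
\[
M_{00}\ge\bigl(M_{11}^2+M_{22}^2\bigr)^{1/2}.
\]
\end{proposition}

\begin{proof}
By continuity it suffices to show $M_{00}+\xi_1M_{11}+\xi_2M_{22}\ge0$ for nonzero $\xi_1,\xi_2$ with $\xi_1^2+\xi_2^2=1$. For separable $\rho$ this follows from the positivity of $\diag(1,\xi_1,\xi_2,0)$. Otherwise we filter qubits $2$ and $3$ so that $\rho$ is Toeplitz, and apply the inverse adjoint filters to $W$. This leaves $M$ unchanged. We may then delete from $W$ all strings that contain $Z$. For a unit vector $x\in\R^2$, the operator $W(x)=W_0+x_1W_1+x_2W_2$ is a two-qubit witness without factors $Z$.

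\emph{Step 1: a correction at each point.} We claim that
\[
F(x)=\{f\in\R:\ W(x)+f\,ZZ\ge0\}
\]
is nonempty. The map $\Theta=\diag(1,1,1,-1)$ is the transposition followed by conjugation with $X$. So $W(x)=P+(\Theta\otimes\mathrm{id})P'$ with $P,P'\ge0$. The map $\Theta\otimes\Theta$ preserves positivity and fixes $W(x)$, and after averaging we may assume that it fixes $P$ and $P'$. Then $Z$ occurs in $P'$ only in the string $ZZ$. Thus $W(x)$ differs from $P+P'$ by a multiple of $ZZ$, as claimed. Each $F(x)$ is an interval. Since $ZZ$ is indefinite, the set $\{(x,f):|x|=1,\ f\in F(x)\}$ is compact.

\emph{Step 2: an affine correction on a rectangle.} Let $e(\theta)=(\cos\theta,\sin\theta)$. The ellipse $\mathcal E=\{(\xi_1x_1,\xi_2x_2):|x|=1\}$ has the support function $\ell(\theta)=(\xi_1^2\cos^2\theta+\xi_2^2\sin^2\theta)^{1/2}$. Since $\ell(\theta)^2+\ell(\theta+\pi/2)^2=1$,
\[
n(\theta)=\ell(\theta)e(\theta)+\ell(\theta+\pi/2)e(\theta+\pi/2)
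\]
is a unit vector. The points $n_i=n(\theta+i\pi/2)$, $i=0,1,2,3$, are the consecutive vertices of a rectangle that contains $\mathcal E$. Consider the interval
\[
G(\theta)=F(n_0)-F(n_1)+F(n_2)-F(n_3).
\]
The set of $\theta$ for which $G(\theta)$ meets $[0,\infty)$ and the set for which it meets $(-\infty,0]$ are closed, by the compactness in Step~1, and they cover $\R$. Both are nonempty because $G(\theta+\pi/2)=-G(\theta)$. So they intersect, and $0\in G(\theta)$ for some $\theta$.

For this $\theta$ choose $f_i\in F(n_i)$ with $f_0+f_2=f_1+f_3$. There is then an affine function $f$ on $\R^2$ with $f(n_i)=f_i$. By convexity, $W(y)+f(y)ZZ\ge0$ for all $y$ in the rectangle, and in particular on $\mathcal E$.

\emph{Step 3: pairing with $\rho$.} Take the decomposition of Proposition~\ref{prop:known}(d), and put $y_l=(\xi_1x_{l,1},\xi_2x_{l,2})\in\mathcal E$. Then
\[
0\le\sum_l\tr\bigl[(W(y_l)+f(y_l)ZZ)\,U_l\bigr]=M_{00}+\xi_1M_{11}+\xi_2M_{22}.
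\]
The terms with $ZZ$ cancel because $f$ is affine and $\tr(ZZ\rho_\mu)=0$ for all $\mu$.
\end{proof}

\subsection{States of type II}

\begin{proposition}\label{prop:typeII}
Let $\rho$ be equivalent to some $\omega_a$, and let $W$ be a witness. Then
\[
M_{00}\ge\Bigl(\sum_{k,l=1}^3M_{kl}^2\Bigr)^{1/2}.
\]
\end{proposition}

\begin{proof}
Filters on qubits $2$ and $3$ can be absorbed into $W$. So up to a positive factor we may take $\rho=g\omega_a$ with a Lorentz transformation $g$ on the first qubit. Define $w_0,\dots,w_3\in\R^4$ by $(w_\nu)_\mu=\frac14\tr(W_\mu\,\sigma_\nu\otimes\sigma_\nu)$. The operators $I\pm\sigma_k\otimes\sigma_k$ are separable, so
\[
y_k=w_0+w_k\in L,\qquad z_k=w_0-w_k\in L\qquad(k=1,2,3).
\]
The columns of $M(W,\omega_a)$ are $w_0,a_1w_1,a_2w_2,a_3w_3$. By \eqref{eq:cov}, $g^\tp Jg=J$ and $\sum_ka_k^2=1$, every $x\in\R^4$ satisfies
\begin{equation}\label{eq:quad}
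x^\tp MJM^\tp x=(x\cdot w_0)^2-\sum_ka_k^2(x\cdot w_k)^2=\sum_ka_k^2\,(x\cdot y_k)(x\cdot z_k).
\end{equation}

A rotation of the first qubit of $W$ changes neither side of the claimed inequality. We may therefore assume $M_{20}=M_{30}=0$. For $y\in L$ write $\|y\|=(y^\tp Jy)^{1/2}$ and $y^\pm=y_0\pm y_1\ge0$, so that $y_2^2+y_3^2\le y^+y^-$. Put $v_\pm=M^\tp(e_0\pm e_1)$, which lie in $L$ by \eqref{eq:pos}. We use \eqref{eq:quad} for $x=e_2,e_3$, then the Cauchy--Schwarz inequality twice, and then \eqref{eq:quad} for $x=e_0\pm e_1$:
\[
\sum_{l=1}^3(M_{2l}^2+M_{3l}^2)=-\sum_ka_k^2(y_{k,2}z_{k,2}+y_{k,3}z_{k,3})\le\sum_ka_k^2\sqrt{y_k^+z_k^+\,y_k^-z_k^-}\le\|v_+\|\,\|v_-\|.
\]
On the other hand $v_++Jv_-=2(M_{00},M_{11},M_{12},M_{13})$. The reverse triangle inequality on $L$ gives
\[
M_{00}^2-\sum_{l=1}^3M_{1l}^2=\tfrac14\|v_++Jv_-\|^2\ge\tfrac14\bigl(\|v_+\|+\|v_-\|\bigr)^2\ge\|v_+\|\,\|v_-\|.
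\]
Since $M_{00}\ge0$ by \eqref{eq:pos}, the two estimates prove the claim.
\end{proof}

\subsection{The exact threshold}

\begin{theorem}\label{thm:local}
Let $d\in\{2,3\}$ and $\eta_1,\eta_2,\eta_3\in[-1,1]$. Then $(D_{\eta_1}\otimes D_{\eta_2}\otimes D_{\eta_3})\rho$ is separable for every $\rho\in\Cl_d$ if and only if $|\eta_1\eta_2\eta_3|\le1/\sqrt d$. The condition is necessary already for $\rho=\omega^{(d)}$.
\end{theorem}

\begin{proof}
The involution $D_{-1}$ is positive, so signs do not affect separability. Necessity follows from Lemma~\ref{lem:omega}, because the three maps multiply $\omega_a-I/8$ by $\eta_1\eta_2\eta_3$.

For sufficiency we may assume that $\rho$ is entangled. First let $D_\eta$, with $|\eta|\le1/\sqrt d$, act on one qubit only. If $d=3$ and $\rho$ is of type~II, Lemma~\ref{lem:omega} and Proposition~\ref{prop:typeII} give
\[
\tr(W\,D_\eta\rho)=M_{00}+\eta(M_{11}+M_{22}+M_{33})\ge0
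\]
for every witness $W$. Hence $D_\eta\rho$ is separable. In the remaining cases $\rho$ is planar, by Proposition~\ref{prop:known}(a) and (b), and $|\eta|\le1/\sqrt2$. Since $D_\eta$ commutes with rotations, we may assume \eqref{eq:height}. Proposition~\ref{prop:planar} shows in the same way that $D_\eta\rho^\circ$ is separable. By \eqref{eq:flat}, the map
\[
(x_0,x_1,x_2,x_3)\mapsto\Bigl(\frac{x_0}{\sqrt{1-h^2}},\ x_1,\ x_2,\ \frac{\eta hx_0}{\sqrt{1-h^2}}\Bigr)
\]
sends $D_\eta\rho^\circ$ to $D_\eta\rho$. It is positive because $1-\eta^2h^2\ge1-h^2$. So $D_\eta\rho$ is separable.

Now let $\alpha,\beta\in[-1,1]$. The map $D_\alpha\otimes D_\beta$ is an affine function of $(\alpha,\beta,\alpha\beta)$. Since $|\alpha\pm\beta|\le1\pm\alpha\beta$, the point $(\alpha,\beta)$ lies in the rectangle with vertices $\pm(1,\alpha\beta)$ and $\pm(\alpha\beta,1)$. At each vertex the product of the coordinates is $\alpha\beta$. Thus $D_\alpha\otimes D_\beta$ is a convex combination of the maps belonging to the four vertices. Applying this twice, we write $D_{\eta_1}\otimes D_{\eta_2}\otimes D_{\eta_3}$ as a convex combination of product maps with one factor $D_{\pm\eta_1\eta_2\eta_3}$ and two factors $D_{\pm1}$. Each of these maps sends $\rho$ to a separable state.
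\end{proof}

\section{Sharp thresholds for white noise}\label{sec:white}

\begin{theorem}\label{thm:white}
Let $d\in\{2,3\}$. Every $\rho\in\Cl_d$ satisfies $\lambda^*(\rho)\le1-1/\sqrt d$, with equality if and only if $\rho$ is a local unitary image of $\omega^{(d)}$.
\end{theorem}

We compare a most robust state and its witness with their images under filters. This shows that the two have the same Bloch vectors. The inequalities of Section~\ref{sec:local} then force these vectors to vanish, and the bound follows.

\subsection{Optimal pairs}

Put $R=\sqrt d-1$. Let $\gamma$ be the maximum of $-\tr(W\rho)$ over $\rho\in\Cl_d$ and witnesses with $\tr W=8$. It exists by compactness, and $\gamma\ge R$ by Lemma~\ref{lem:omega} and \eqref{eq:dual}. The bound in Theorem~\ref{thm:white} is the statement $\gamma=R$.

Fix any pair $(W,\rho)$ that attains the maximum. Then $\rho$ is entangled. We treat both values of $d$ in parallel, but the case $d=2$ is logically first. Once it is proved, an optimal state for $d=3$ cannot be planar. By Proposition~\ref{prop:known} it is then of type~II, so Proposition~\ref{prop:typeII} applies to it.

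\begin{lemma}[Stationarity]\label{lem:stat}
Choose a qubit, and let $r\in\R^3$ be its Bloch vector in the state $\rho$. For $k,l\in\{1,2,3\}$, the coefficient in $W$ of the one-body operator $\sigma_k$ on this qubit is $r_k$, and
\[
M_{0k}+M_{k0}=-\gamma r_k,\qquad M_{kl}=M_{lk}.
\]
\end{lemma}

\begin{proof}
For every filter $g$ on this qubit, optimality gives
\[
\tr[W(g\rho)]+\gamma\tr(g\rho)\ge0,\qquad\tr[(gW)\rho]+\tfrac\gamma8\tr(gW)\ge0,
\]
with equality at $g=\mathrm{id}$. Differentiate along the boosts $g=\exp[t(e_0e_k^\tp+e_ke_0^\tp)]$. By \eqref{eq:cov}, the first term has derivative $M_{0k}+M_{k0}$ in both inequalities. The second terms have derivatives $\gamma r_k$ and $\gamma$ times the one-body coefficient of $W$. This proves the first two statements. Differentiating along rotations gives the last.
\end{proof}

Let $r^{(j)}$ be the Bloch vector and $M^{(j)}$ the pairing matrix at qubit $j$. Put
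\[
u_j=|r^{(j)}|^2,\qquad u=\min_ju_j,\qquad\mu_j=M^{(j)}_{00}-1 .
\]

\begin{lemma}\label{lem:upper}
For $\{j,k,l\}=\{1,2,3\}$,
\begin{equation}\label{eq:upper}
(\gamma-R)+2\mu_k+2\mu_l-R\mu_j\le4u_j-2R(u_k+u_l).
\end{equation}
\end{lemma}

\begin{proof}
Group the Pauli strings by their supports. By Lemma~\ref{lem:stat}, the one-body strings on qubit $j$ contribute $u_j$ to $\tr(W\rho)$. Hence
\[
\Phi(\eta):=\tr\bigl[W(D_{\eta_1}\otimes D_{\eta_2}\otimes D_{\eta_3})\rho\bigr]=1+\sum_j\eta_ju_j+\sum_{k<l}\eta_k\eta_lE_{kl}+\eta_1\eta_2\eta_3E
\]
with real coefficients $E_{kl}=E_{lk}$ and $E$. Evaluating at $(\eta_j,\eta_k,\eta_l)=(0,1,1)$ and at $(1,1,1)$ gives
\begin{equation}\label{eq:E}
E_{kl}=\mu_j-u_k-u_l,\qquad E=-\gamma-1-\sum_ju_j-\sum_{k<l}E_{kl}.
\end{equation}
By Theorem~\ref{thm:local}, $\Phi\ge0$ at $(\eta_j,\eta_k,\eta_l)=(1/\sqrt d,-1,-1)$. After multiplication by $\sqrt d=1+R$ this reads
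\[
(1+R)(1-u_k-u_l+E_{kl})+u_j-E_{jk}-E_{jl}+E\ge0 .
\]
Substituting \eqref{eq:E} gives \eqref{eq:upper}.
\end{proof}

\subsection{The gain from a nonzero Bloch vector}

We need lower bounds for the $\mu_j$. For $x\ge0$ define
\[
f_d(x)=\inf_{q>0}\ \frac12\Bigl(t+\frac{(1+t)^2}{(d-1)q}\Bigr),\qquad\text{where }t=\sqrt{q^2+x}.
\]

\begin{lemma}\label{lem:f}
The function $f_d$ is nondecreasing, and $Rf_d(x)\ge1+c_d\min(x,x_d)$ with
\[
c_2=0.655,\quad x_2=(6/13)^2,\qquad c_3=1/2,\quad x_3=1 .
\]
\end{lemma}

\begin{proof}
For fixed $q$, both $t$ and $(1+t)^2=1+2t+q^2+x$ are concave and increasing in $x$. So $f_d$ is concave and nondecreasing, and it suffices to check $x=0$ and $x=x_d$.

Let $0\le\zeta\le1/R$, so that $1+2\zeta\ge(d-1)\zeta^2$. The inequality of the arithmetic and geometric means gives
\[
\frac{(1+t)^2}{(d-1)q}\ge2\zeta(1+t)-(d-1)\zeta^2q .
\]
Also $\alpha t-\beta q\ge\sqrt{(\alpha^2-\beta^2)(t^2-q^2)}$ for $\alpha\ge\beta\ge0$. Therefore
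\[
f_d(x)\ge\zeta+\tfrac12\sqrt{x\,\bigl[(1+2\zeta)^2-(d-1)^2\zeta^4\bigr]}.
\]
The choice $\zeta=1/R$ gives $Rf_d(0)\ge1$. For $d=3$, the choice $\zeta=1$ gives $Rf_3(1)\ge(\sqrt3-1)(1+\sqrt5/2)>3/2$. For $d=2$ take $\zeta=2.2$. The square bracket equals $5.7344>2.394^2$, so
\[
Rf_2(x_2)>0.4142\,\bigl(2.2+\tfrac3{13}\cdot2.394\bigr)>1.14>1+0.655\cdot\tfrac{36}{169}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:gain}
Let $M'$ be the pairing matrix of a witness and a positive multiple of a state as in Proposition~\ref{prop:planar} if $d=2$, or as in Proposition~\ref{prop:typeII} if $d=3$. If $\tr M'=-\gamma$ and $M'_{01}+M'_{10}=-\gamma w$, then $M'_{00}\ge\gamma f_d(w^2)$.
\end{lemma}

\begin{proof}
Write $M'_{00}+M'_{11}=\gamma t$. Apply the boost $g$ of rapidity $\varphi/2$ in the $(0,1)$ plane to both the witness and the state. The hypotheses of the two propositions are preserved, and the new pairing matrix $N=gM'g$ satisfies
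\begin{gather*}
N_{00}+N_{11}=\gamma(t\cosh\varphi-w\sinh\varphi),\qquad N_{00}-N_{11}=2M'_{00}-\gamma t,\\
N_{22}+N_{33}=-\gamma(1+t).
\end{gather*}
The propositions give $N_{00}\ge(N_{11}^2+N_{22}^2+N_{33}^2)^{1/2}$, where $N_{33}=0$ if $d=2$. In particular $N_{00}\pm N_{11}\ge0$ for all $\varphi$, so $t\ge|w|$. Moreover
\[
\gamma^2(1+t)^2\le(d-1)(N_{22}^2+N_{33}^2)\le(d-1)(N_{00}+N_{11})(N_{00}-N_{11}).
\]
The infimum of $t\cosh\varphi-w\sinh\varphi$ is $q=\sqrt{t^2-w^2}$. Hence $\gamma(1+t)^2\le(d-1)q\,(2M'_{00}-\gamma t)$. This forces $q>0$ and proves the claim.
\end{proof}

\begin{lemma}\label{lem:lower}
$\mu_j\ge c_du$ for $j=1,2,3$.
\end{lemma}

\begin{proof}
By symmetry let $j=1$. Write $M=M^{(1)}$ and $m=M_{00}=1+\mu_1$. We are free to apply the same rotation to the first qubit of $W$ and of $\rho$.

For $d=3$, rotate $r^{(1)}$ onto the first axis. Lemmas~\ref{lem:stat}, \ref{lem:gain} and~\ref{lem:f}, together with $\gamma\ge R$, give $m\ge Rf_3(u_1)\ge1+c_3u$.

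For $d=2$, rotate so that \eqref{eq:height} holds and $r^{(1)}=(w,0,h)$ with $w\ge0$.

\emph{Step 1: reduction to the equator.} The pair $(g_h^{-1}W,g_h\rho)$ has the pairing matrix $M^\circ=g_h^{-1}Mg_h$, whose trace is $-\gamma$ and whose last column vanishes. We have $M_{\mu3}=hM_{\mu0}$ by \eqref{eq:height}. Lemma~\ref{lem:stat} then gives $M_{30}=-h(\gamma+m)$ and $M_{31}=hM_{10}$. Therefore
\begin{align*}
M^\circ_{00}&=m+hM_{30}=m-h^2(\gamma+m),\\
M^\circ_{01}+M^\circ_{10}&=\frac{M_{01}+hM_{31}}{\sqrt{1-h^2}}+\sqrt{1-h^2}\,M_{10}=-\frac{\gamma w}{\sqrt{1-h^2}} .
\end{align*}
By Lemmas~\ref{lem:gain} and~\ref{lem:f}, $M^\circ_{00}\ge1+c_2\min(w^2,x_2)$. Since $m\ge0$, it follows that $m\ge M^\circ_{00}\ge1$, and then
\[
m\ge1+c_2\min(w^2,x_2)+h^2 .
\]
As $u\le u_1=w^2+h^2$, this proves the claim if $w^2\le x_2$ or $u\le x_2$. Proposition~\ref{prop:planar} also gives $M^\circ_{00}+M^\circ_{22}\ge0$, and so
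\begin{equation}\label{eq:M11}
M_{11}=M^\circ_{11}\le-\gamma .
\end{equation}

\emph{Step 2: three long Bloch vectors.} It remains to treat $w>6/13$ and $u>x_2$. Consider the two-qubit witnesses $W^\pm=W_0\pm W_1$ and the separable operators $\rho^\pm=\rho_0\pm\rho_1$. For $k=2,3$, let $\alpha_k^\pm\in\R^3$ consist of the coefficients in $W^\pm$ of the one-body Pauli operators on qubit $k$. Let $\beta_k^\pm$ consist of the traces of these operators against $\rho^\pm$.

By Lemma~\ref{lem:stat}, $\alpha_k^++\alpha_k^-=\beta_k^++\beta_k^-=2r^{(k)}$. The identity coefficient of $W^-$ and the trace of $\rho^-$ both equal $1-w$, so $|\alpha_k^-|,|\beta_k^-|\le1-w$. Completing the square gives
\[
\alpha_k^+\cdot\beta_k^+=2u_k+\tfrac12\bigl|2r^{(k)}-\alpha_k^--\beta_k^-\bigr|^2-\tfrac12\bigl(|\alpha_k^-|^2+|\beta_k^-|^2\bigr)\ge2u-(1-w)^2 .
\]
The operator $(D_{-1}\otimes D_{-1})\rho^+$ is separable, so its trace against $W^+$ is nonnegative. It differs from $\rho^+$ only in the signs of the one-body terms. Hence
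\[
\tr(W^+\rho^+)\ge2\sum_{k=2,3}\alpha_k^+\cdot\beta_k^+\ge8u-4(1-w)^2 .
\]
On the other hand $\tr(W^+\rho^+)=m+M_{11}-\gamma w\le m-\gamma(1+w)$ by \eqref{eq:M11}. So
\[
m\ge0.4142\cdot\tfrac{19}{13}+8u-\tfrac{196}{169}>8u-0.56>1+c_2u ,
\]
where the last step uses $(8-c_2)u>7.345\cdot\frac{36}{169}>1.56$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:white}}

\subsubsection*{The upper bound}
Number the qubits so that $u_1=u$. Add the inequalities \eqref{eq:upper} for $j=1,2,3$ with the weights $4,1,1$:
\begin{equation}\label{eq:sum}
6(\gamma-R)+(4-4R)\mu_1+(10-R)(\mu_2+\mu_3)+(10R-4)(u_2+u_3-2u)\le24(1-R)u .
\end{equation}
The coefficients $4-4R$, $10-R$ and $10R-4$ are positive, since $2/5<R<1$. Lemma~\ref{lem:lower} gives
\[
6(\gamma-R)+6\bigl[(4-R)c_d-4(1-R)\bigr]u+(10R-4)(u_2+u_3-2u)\le0 .
\]
The square bracket is positive, because $4(1-R)/(4-R)$ is less than $0.654$ for $d=2$ and less than $1/3$ for $d=3$. So all three terms are nonnegative and must vanish. This proves $\gamma=R$.

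It also shows that $u_1=u_2=u_3=0$ for every optimal pair. By \eqref{eq:sum} and Lemma~\ref{lem:lower} all $\mu_j$ vanish, and \eqref{eq:E} gives
\begin{equation}\label{eq:threebody}
E=-\sqrt d .
\end{equation}

\subsubsection*{Equality for $d=3$}
By Lemma~\ref{lem:omega}, $\omega^{(d)}$ attains the bound for both values of $d$. For the converse we first show that a state of type~II with vanishing Bloch vectors is a local unitary image of some $\omega_a$. This is the convexity argument of Kempf and Ness \cite{KempfNess1979}.

By Lemma~\ref{lem:omega} and the polar decomposition, such a state is, up to local unitaries, proportional to $e^H\omega_ae^H$, where $H$ is a sum of traceless Hermitian one-body operators. The function $t\mapsto\tr(e^{2tH}\omega_a)$ is convex. Its derivative vanishes at $t=0$ and $t=1$, since both states have vanishing Bloch vectors. So it is constant on $[0,1]$. Then $\tr(H^2\omega_a)=0$, hence $H\omega_a=0$ and $e^H\omega_ae^H=\omega_a$.

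An optimal state for $d=3$ is therefore a local unitary image of some $\omega_a$. By Lemma~\ref{lem:omega}, $a_1+a_2+a_3=\sqrt3$, which forces $\omega_a=\omega^{(3)}$.

\subsubsection*{Equality for $d=2$}
Since the Bloch vectors vanish, $h=0$ in \eqref{eq:height} at every qubit. After local unitaries $\rho$ is thus a Toeplitz state, and we delete from $W$ the strings that contain $Z$. Average $\rho$ and $W$ over the four maps $D_{\eta_1}\otimes D_{\eta_2}\otimes D_{\eta_3}$ with $\eta_j=\pm1$ and $\eta_1\eta_2\eta_3=1$. This removes the one-body and two-body terms. We obtain a Toeplitz state $\bar\rho=(I+T)/8$ and a witness $I+S$, with $\tr(ST)/8=-\sqrt2$ by \eqref{eq:threebody}.

Both $S$ and $T$ are antidiagonal in the computational basis. Let $S_x$ and $T_x$ be their four entries above the diagonal, so that $\tr(ST)/8=\frac14\sum_x\operatorname{Re}(S_x\overline{T_x})$. The operator $(I+T)/8$ is a Toeplitz state exactly when all $|T_x|\le1$. Since $\bar\rho$ is optimal, $\sum_x|S_x|=4\sqrt2$, and $|T_x|=1$ whenever $S_x\ne0$.

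In the equatorial product state with phases $\theta_1,\theta_2,\theta_3$, the expectation of $S$ is $\frac14\sum_x\operatorname{Re}(S_xe^{i(\theta_1\pm\theta_2\pm\theta_3)})$, with one choice of signs for each $x$. Any three of these four phases can be prescribed freely. If some $S_x$ vanished, the witness property would give $\sum_x|S_x|\le4$, a contradiction. Hence all $|T_x|=1$, that is, $T^2=I$.

It follows that $\bar\rho$ and all its partial transposes have rank four, and that $Q(\bar\rho)=\tr(I-T^2)/64=0$. So the entangled state $\bar\rho$ is of type~II, and as shown above it is a local unitary image of some $\omega_a$. Planarity forces one entry of $a$ to vanish. Optimality forces the other two to equal $1/\sqrt2$. A cyclic rotation of the axes now gives $\omega^{(2)}$.

Finally, $\bar\rho$ is an extreme point of the set of PPT states. Otherwise it would be an interior point of a maximal segment in that set. At each endpoint the state or one of its partial transposes would have rank at most three. Both endpoints, and hence $\bar\rho$, would be separable by Proposition~\ref{prop:known}(a). Since $\bar\rho$ is an average of four PPT states, one of which is $\rho$, we conclude that $\rho=\bar\rho$. \qed

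\subsection{Consequences for the moment problem}

\begin{corollary}\label{cor:sos}
Let $q$ be a nonnegative trigonometric polynomial on $\T^3$, of degree at most one in each variable and with mean $1$. Then $q+\sqrt2-1=\sum_i|g_i|^2$, where the $g_i$ are trigonometric polynomials with frequencies in $\{0,1\}^3$. The constant $\sqrt2-1$ is the smallest possible.
\end{corollary}

\begin{proof}
Let $\psi_\theta$ be the product state with Bloch vectors $(\cos\theta_j,\sin\theta_j,0)$. There is a unique Hermitian $W$ without factors $Z$ such that $q(\theta)=\bra{\psi_\theta}W\ket{\psi_\theta}$. It is a witness with $\tr W=8$. The polynomial $q+c$ is a sum of squares of the stated kind exactly when $W+cI$ arises from a positive operator by deleting the strings that contain $Z$. These operators form a closed cone, because the deletion preserves the trace. Its dual, within the space of operators without $Z$, is generated by the Toeplitz states. So the condition is $\tr(W\rho)\ge-c$ for all Toeplitz states $\rho$. Theorem~\ref{thm:white} gives this for $c=\sqrt2-1$. The pair $W=I-XXX-YYY$, $\rho=\omega^{(2)}$ excludes every smaller constant.
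\end{proof}

\section{Exact thresholds for UPB states and their mixtures}\label{sec:upb}

\subsection{Proof of Theorem C}

The five strings in \eqref{eq:five} anticommute pairwise. Hence $\varrho(p)$ is a Toeplitz state for $|p|\le1$, and it has rank four for $|p|=1$. In the equatorial product state with phases $(x,y,z)$, the five strings have the expectations
\[
\mathbf m(x,y,z)=(\sin x\sin y,\ \cos x\sin z,\ \cos y\cos z,\ \cos x\sin y\cos z,\ \sin x\cos y\sin z).
\]
We use two facts from \cite[Lemmas~25 and~26]{QZ}. First,
\[
\mathbf m(\T^3)=\mathcal M:=\{p\in\R^5:\ |p|=1,\ p_4p_5=p_1p_2p_3\}.
\]
Second, $\sqrt{\det}$ is concave on the positive semidefinite real $3\times3$ matrices with unit diagonal.

Delete the strings that contain $Z$, and then average over conjugation by the group generated by $ZXX$ and $XZY$. This operation preserves separability. It projects onto the span of $I$ and the five strings, because these are the only strings without $Z$ that commute with both generators. Its first step maps a product state to a mixture of equatorial product states, and its second step maps each of those to some $\varrho(\mathbf m(x,y,z))$. Therefore $\varrho(p)$ is separable if and only if $p\in\conv\mathcal M$.

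Let $K$ be the set defined by \eqref{eq:crit}, and put
\[
\Omega_\pm(p)=I\pm\begin{pmatrix}0&p_1&p_2\\p_1&0&p_3\\p_2&p_3&0\end{pmatrix},\qquad\det\Omega_\pm=1-p_1^2-p_2^2-p_3^2\pm2p_1p_2p_3 .
\]
Inequality \eqref{eq:crit} is equivalent to the two inequalities $(p_4\pm p_5)^2\le\det\Omega_\pm$. It also implies $|p|\le1$, so all principal minors of $\Omega_\pm$ are nonnegative on $K$. Thus
\[
K=\bigl\{p:\ \Omega_\pm(p)\ge0\text{ and }|p_4\pm p_5|\le\sqrt{\det\Omega_\pm(p)}\text{ for both signs}\bigr\}.
\]
This set is convex by the concavity of $\sqrt{\det}$, and it contains $\mathcal M$. Conversely, a nonempty fibre of $K$ over $(p_1,p_2,p_3)$ is a rectangle, possibly degenerate. At its corners $(p_4\pm p_5)^2=\det\Omega_\pm$ for both signs. The sum and the difference of these two equations are the equations of $\mathcal M$. So $K=\conv\mathcal M$. \qed

\subsection{Consequences}

Up to local unitaries, a three-qubit UPB is described by three angles $\theta_A,\theta_B,\theta_C\in(0,\pi/2)$ \cite{Bravyi2004}. The Shifts UPB has all angles equal to $\pi/4$. By \cite[Secs.~4.1 and~4.2]{QZ}, the associated state $\rho_{\rm UPB}$ is a local unitary image of $\varrho(-n)$, where $n=\mathbf m(-\theta_A,-\theta_B,-\theta_C)$. With $s=\sin2\theta_A\sin2\theta_B\sin2\theta_C$ we have $|n|=1$ and $n_1n_2n_3=n_4n_5=-s/8$.

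\begin{corollary}\label{cor:upb}
Let $\tau,\eta_1,\eta_2,\eta_3\in[0,1]$. The state $\tau(D_{\eta_1}\otimes D_{\eta_2}\otimes D_{\eta_3})\rho_{\rm UPB}+(1-\tau)I/8$ is separable if and only if
\begin{equation}\label{eq:upb}
\tau^2\Bigl[\eta_1^2\eta_2^2n_1^2+\eta_1^2\eta_3^2n_2^2+\eta_2^2\eta_3^2n_3^2+\eta_1^2\eta_2^2\eta_3^2\Bigl(n_4^2+n_5^2+\frac{(1+\tau)s}4\Bigr)\Bigr]\le1 .
\end{equation}
In particular, $D_\eta^{\otimes3}$ makes the Shifts state separable if and only if $\eta^4+\eta^6\le4/3$, and it then makes every three-qubit UPB state separable.
\end{corollary}

\begin{proof}
Both kinds of noise commute with local unitaries. They multiply the coefficient of each nontrivial string by $\tau$ and by the $\eta_j$ of the qubits in its support. Inserting this into \eqref{eq:crit} gives \eqref{eq:upb}.

Now let $\tau=1$ and $\eta_j=\eta$. Since $n_4^2+n_5^2\ge s/4$, the left-hand side of \eqref{eq:upb} is at most $\eta^4+\frac s4(3\eta^6-\eta^4)$. For the Shifts UPB there is equality and $s=1$, which gives $\frac34(\eta^4+\eta^6)$. In general the bound is affine in $s\in(0,1]$, so it is at most the larger of $\eta^4$ and the Shifts value.
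\end{proof}

For $\eta_1=\eta_2=\eta_3=1$, condition \eqref{eq:upb} reduces to $s\tau^2+4\tau-4\le0$, the white-noise threshold of \cite[Thm.~24]{QZ}.

\begin{corollary}\label{cor:typeI}
Every state of type~I has $\lambda^*<1-1/\sqrt2$, and every value in $(0,1-1/\sqrt2)$ occurs.
\end{corollary}

\begin{proof}
States of type~I are planar and $Q(\omega^{(2)})=0$, so the strict inequality follows from Theorem~\ref{thm:white}. For $0<\eps<1$ let $p=(\eps,0,0,b,b)$ with $2b^2=1-\eps^2$. Then $\varrho(p)$ is a PPT state of rank four with $Q=(1+\eps^2-2b^2)/8=\eps^2/4$. By Theorem~C, $\varrho(\tau p)$ is separable if and only if $\tau^2(2-\eps^2)\le1$. So $\varrho(p)$ is of type~I, and $\lambda^*=1-1/\sqrt{2-\eps^2}$.
\end{proof}

\section{Discussion}\label{sec:discussion}

The noise tolerance of three-qubit bound entanglement of minimal rank is governed by two visibilities: $1/\sqrt2$ for type~I and for Toeplitz states, and $1/\sqrt3$ in general. The same two numbers are sharp for white noise, for noise on one qubit, and for the product of three local visibilities. Together with Corollary~\ref{cor:upb}, this settles the first two open problems of \cite{QZ}. The following questions are not answered here.

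\begin{enumerate}
\item \emph{Higher rank.} The search in \cite{Ohst2024} suggests that $\lambda^*\le1-1/\sqrt3$ for all three-qubit states that are separable across every bipartition. By convexity, Theorem~\ref{thm:white} proves the bound on the convex hull of $\Cl_2\cup\Cl_3$. The inequality of Proposition~\ref{prop:typeII} does not extend to all PPT states. Let $n_1,n_2,n_3$ be unit vectors with sum zero, and put $S=\sum_k(n_k\cdot\vec\sigma)\otimes\sigma_k\otimes\sigma_k$. Then $(I+S/2)/8$ is a PPT state of rank five and $I-S$ is a witness, but $M_{00}=1$ and $\sum_{k,l\ge1}M_{kl}^2=9/8$.
\item \emph{Individual states.} Theorem~A gives the extreme values of $\lambda^*$, and Theorem~C gives its value on a five-parameter family. We have no formula for the threshold of a general state of type~I.
\item \emph{More qubits.} Proposition~\ref{prop:planar} uses that one scalar, the coefficient of $ZZ$, suffices to make a two-qubit witness without $Z$ positive. For $k\ge4$ qubits the largest threshold of a Toeplitz state is at least $1-2^{1-k/2}$ \cite[App.~C]{QZ}, and we do not know its exact value.
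\end{enumerate}

\end{document}
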